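\documentclass[11pt,onecolumn,amssymb,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\big\langle\!\big\langle #1\big\rangle\!\big\rangle}
\newcommand{\leff}{\lambda_{\rm eff}}

\begin{document}
\title{\bf Minimal and Maximal Bulk Heating by Non-White Collapse Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calorimetric tests of mass-proportional collapse models are interpreted with a formula derived for an infinite crystal. In that formula the heating falls as $\Omega^5$ when the noise has a sharp or Gaussian cutoff at a frequency $\Omega$ below $v_L/r_C$, with $v_L$ the longitudinal sound speed and $r_C$ the noise correlation length. We determine how far other bodies can depart from this law. The crystal formula is a lower bound for elastic bodies of every shape and, with a suitably defined sound speed, for anharmonic solids and fluids. This holds exactly for Gaussian and Lorentzian spectra, and up to a factor $2/7$ for a sharp cutoff. In the other direction, the largest fraction of the white noise heating that a macroscopic connected elastic solid with smallest feature size $a\leq r_C$ can retain is, up to constant factors, $\min\{1,(r_C/a)^3(\Omega a/v_L)^{1/2}\}$. A thin fiber already attains the exponent $1/2$. At $\Omega=10^8\,{\rm s}^{-1}$, fibers of radius 10 nm retain at least $7\%$ of the white noise heating, against $10^{-13}$ (Gaussian) or $4\times10^{-6}$ (Lorentzian) for the crystal. A cutoff below the phonon frequency therefore need not hide the noise from a calorimeter.
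\end{abstract}
\maketitle

\section{Introduction and summary of bounds on the effective noise coupling}

Experiments on the continuous spontaneous localization (CSL) model \cite{review} now depend in an essential way on the frequency spectrum of the collapse noise. For white noise with $r_C=10^{-7}$ m, the XENONnT search for spontaneous X-rays \cite{xenon} gives $\lambda<3\times10^{-17}\,{\rm s}^{-1}$, which excludes the coupling originally proposed. A high frequency cutoff removes this limit. Mechanical experiments \cite{layered,pendula} survive much lower cutoffs but are far less restrictive; the layered cantilever of \cite{layered}, for example, gives $\lambda\lesssim 2\times10^{-10}\,{\rm s}^{-1}$. Underground calorimetry could reach an effective coupling of $10^{-16}\,{\rm s}^{-1}$ \cite{mishra}, so it matters how low a cutoff a calorimeter can tolerate.

We write the heating rate of a body of mass $M$ as
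\begin{equation}\label{rate}
\frac{dE}{dt}=\frac34\,\leff\,\frac{\hbar^2M}{r_C^2m_N^2}~,
\end{equation}
where $m_N$ is the nucleon mass, so that $\leff=\lambda$ for white noise. For a general spectrum $\lambda(\omega)$, Adler and Vinante \cite{av} (see also Bahrami \cite{bahrami}) found that an infinite harmonic crystal with longitudinal phonon frequency $\omega_L(\vec q)\simeq v_L|\vec q|$ has $\leff=\lambda_{\rm cr}$, where
\begin{equation}\label{crystal}
\lambda_{\rm cr}=\av{\lambda(\omega_L(\vec q))}~,\qquad
\av{A}\equiv\frac{2r_C^5}{3\pi^{3/2}}\int d^3q\,e^{-r_C^2q^2}q^2A(\vec q)~,\qquad \av{1}=1~.
\end{equation}
We shall refer to three spectra: the sharp cutoff $\lambda\,\theta(\Omega-|\omega|)$, the Gaussian $\lambda e^{-\omega^2/\Omega^2}$, and the Lorentzian $\lambda/(1+\omega^2/\Omega^2)$. For $\Omega\ll v_L/r_C\sim4\times10^{10}\,{\rm s}^{-1}$, Eq.~\eqref{crystal} falls as $\Omega^5$ for the first two and as $\Omega^2$ for the third \cite{colored}.

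Equation \eqref{crystal} is the basis for the accepted view that a cutoff below about $10^{11}\,{\rm s}^{-1}$ disables bulk heating tests \cite{av,colored,mishra}. The non-white calculation has since been carried out for an ideal quantum gas \cite{fermi}, while the rate for general interacting systems is known explicitly in the Markovian limit \cite{ab}. The shape of a body is known to affect the diffusion of its center of mass \cite{nimm,layered} and of individual elastic modes \cite{schrinski}. The total heating, however, has been regarded as independent of geometry for non-white as well as white noise \cite{abc}.

We show here that the total heating depends strongly on geometry once there is a cutoff, and we find its two extremes. As in \cite{av}, we work to first order in $\lambda$ in the nondissipative model. The starting point is that for any body in thermal equilibrium
\begin{equation}\label{general}
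\leff=\int_{[0,\infty)}\lambda(\omega)\,dF(\omega)~,
\end{equation}
where $F$ is a probability distribution function fixed by the body and by $r_C$. Thus $F(\Omega)$ is the fraction of the white noise heating that survives a sharp cutoff at $\Omega$. We obtain three results, all derived in the Appendix.

First, {\it the crystal is the least efficient absorber.} If $\lambda(\omega)$ is a convex function of $\omega^2$, as the Gaussian and Lorentzian are, then
\begin{equation}\label{floor1}
\leff\geq\av{\lambda(\omega_\infty(\vec q))}~.
\end{equation}
For a homogeneous isotropic elastic solid with free surfaces, $\omega_\infty=v_L|\vec q|$ whatever the shape, and the right-hand side is exactly $\lambda_{\rm cr}$. The inequality does not need the harmonic approximation. In general $\omega_\infty$ is the equilibrium average given in Eq.~\eqref{third}. For a sharp cutoff, if $\omega_\infty(\vec q)\leq c|\vec q|$ for $|\vec q|\leq\Omega/c$, then
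\begin{equation}\label{floor2}
F(\Omega)\geq\frac27F_{\rm cr}(\Omega)~,\qquad
F_{\rm cr}(\Omega)=\frac{8}{3\sqrt\pi}\int_0^{\Omega r_C/c}dw\,w^4e^{-w^2}~,
\end{equation}
where $F_{\rm cr}$ is the result for a crystal with sound speed $c$. So the fifth power is the fastest suppression possible.

Second, {\it no connected solid does better than a square root.} A cloud of free grains trivially evades the cutoff, but a calorimeter must conduct its heat to a thermometer. We therefore consider any body of volume $V$ made by joining cubes of side $a\leq r_C$ face to face into one connected piece, using a single isotropic linearly elastic material. Then
\begin{equation}\label{ceiling}
F(\Omega)\leq 66\,\frac{r_C^3}{V}+1900\left(\frac{r_C}{a}\right)^3\left(\frac{\Omega}{\omega_a}\right)^{1/2}~.
\end{equation}
Here $\omega_a$ is the lowest nonzero frequency of a free $a\times a\times2a$ block, which is $v_L/a$ times a function of Poisson's ratio. The first term allows for rigid motion of the whole body and vanishes for large $V$.

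Third, {\it this upper limit is attained.} Let $F_{\max}(\Omega)$ be the upper limit, as $V\to\infty$, of the largest $F(\Omega)$ among such bodies. Then
\begin{equation}\label{sharp}
c_1\min\{1,X\}\leq F_{\max}(\Omega)\leq c_2\min\{1,X\}~,\qquad
X=\left(\frac{r_C}{a}\right)^3\left(\frac{\Omega a}{v_L}\right)^{1/2}~,
\end{equation}
for all $\Omega$ and all $a\leq r_C$, with positive constants $c_1,c_2$ that depend at most on Poisson's ratio. The same law, with other constants, holds for the largest $\leff/\lambda$ with Gaussian or Lorentzian noise. The constants we obtain are far apart, so Eq.~\eqref{sharp} fixes the dependence on $\Omega$, $a$, $r_C$ and $v_L$ but not the prefactor. For fibers and foils we give bounds with useful numerical coefficients in the next section.

\section{Absorbers for bounding $\lambda$ below the phonon threshold}

We now compare three kinds of absorber, taking $r_C=10^{-7}$ m in all numerical statements.

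\begin{enumerate}
\item For a massive block, the lower bound shows that existing limits do not depend on the idealization of a perfect crystal. The unexplained heat leak into a copper nuclear demagnetization stage is at most about $10^{-11}$ W/kg, which corresponds to $\leff\lesssim3\times10^{-11}\,{\rm s}^{-1}$ \cite{av,vu}. At low temperature copper has $c_{11},c_{12},c_{44}\simeq176,\,125,\,82$ GPa \cite{copper} and density $\rho\simeq9.0\,{\rm g/cm^3}$. Its largest longitudinal modulus is $(c_{11}+2c_{12}+4c_{44})/3$, so Eq.~\eqref{voigt} gives $\omega_\infty\leq c|\vec q|$ with $c=5.3$ km/s for any shape, porosity or arrangement of grains. Since $\av{q^2}=5/(2r_C^2)$, a further use of convexity in Eq.~\eqref{floor1} gives $\leff\geq\lambda(\sqrt{5/2}\,c/r_C)$. Hence
\begin{equation}\label{cu}
\lambda(\omega=8.4\times10^{10}\,{\rm s}^{-1})\lesssim3\times10^{-11}\,{\rm s}^{-1}
\end{equation}
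for every nonincreasing spectrum that is convex in $\omega^2$.

\item In a fiber or foil thinner than $r_C$, the transverse part of the noise force drives bending waves. Their frequency is quadratic in the wave number, so many more of them lie below a low cutoff. Let $\kappa$ be the radius of gyration of the cross section. It is half the radius for a round fiber, and $1/\sqrt{12}$ of the thickness for a square fiber or a foil. Set $\omega_b=v_L\kappa/r_C^2$. For $\kappa\leq r_C/20$ and any nonincreasing spectrum, three dimensional elasticity gives
\begin{equation}\label{thin}
\leff^{\rm fiber}\geq0.37\int_0^1dy\,\lambda(\omega_by^2)~,\qquad
\leff^{\rm foil}\geq0.09\int_0^1dy\,\lambda(\omega_by)~.
\end{equation}
These bounds fall only as $\Omega^{1/2}$ and $\Omega$ respectively. They hold for free fibers of any length and free foils of any outline, and for clamped fibers in the limit of a long span. The heating rates of mechanically separate pieces add, so the bounds also apply to a bundle or stack of any total mass.

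Table~\ref{tab} gives numbers. Suppose that a fiber absorber reached the specific heat leak already achieved with copper. At $\Omega=10^8\,{\rm s}^{-1}$ it would give $\lambda\lesssim4\times10^{-10}\,{\rm s}^{-1}$, whereas the crystal formula gives $7\times10^{-6}\,{\rm s}^{-1}$ for Lorentzian noise and no useful limit for Gaussian noise. At the underground sensitivity estimated in \cite{mishra}, it would reach $\lambda\sim10^{-15}\,{\rm s}^{-1}$.

These figures are conditional, and we claim no new experimental limit. Heat release from the large surface area, vibration pickup and the thermalization of the bending modes would all have to be controlled. The fibers must also be kept apart and free of tension over spans much longer than the bending wavelength, which is about $10\,\mu$m at $\Omega=10^7\,{\rm s}^{-1}$. The small displacement approximation is not an obstacle. For a clamped span of 0.1 mm, radius 10 nm and Young's modulus $10^{11}$ Pa, equipartition at 10 mK gives a displacement of about 1 nm.

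\item The full scaling of Eq.~\eqref{sharp} is reached by a necklace, in which beads of size about $r_C$ are joined by straight threads of width $a$, each thread having the mass of one bead. The noise pushes each bead coherently, while only the threads resist bending. The cutoff at which suppression begins is then of order
\begin{equation}
\Omega_*=\frac{v_L}{r_C}\left(\frac{a}{r_C}\right)^5~.
\end{equation}
By Eq.~\eqref{ceiling}, no foam, sinter or fractal built from the same cubes can lower this threshold by more than a constant factor.
\end{enumerate}

\begin{table}[t]
\caption{\label{tab}The ratio $\leff/\lambda$ from Eqs.~\eqref{crystal} and \eqref{thin}, for $v_L=4000$ m/s (the value used in \cite{av}) and $\kappa=5$ nm. The fiber radius is 10 nm and the foil thickness is 17 nm. The last two columns hold for both spectra.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\Omega\ ({\rm s}^{-1})$ & crystal, Gaussian & crystal, Lorentzian & foil & fiber\\
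\hline
$10^9$ & $1\times10^{-8}$ & $4.2\times10^{-4}$ & $\geq3.9\times10^{-2}$ & $\geq0.23$\\
$10^8$ & $1\times10^{-13}$ & $4.2\times10^{-6}$ & $\geq3.9\times10^{-3}$ & $\geq0.074$\\
$10^7$ & $1\times10^{-18}$ & $4.2\times10^{-8}$ & $\geq3.9\times10^{-4}$ & $\geq0.023$\\
\end{tabular}
\end{ruledtabular}
\end{table}

In summary, the exponent with which a cutoff suppresses the heating of a macroscopic connected solid lies between $1/2$ and $5$, and both ends are attained. Limits derived from the crystal formula are conservative. Their loss of sensitivity below $v_L/r_C$ comes from the shape of the absorber, and it can be largely avoided by using an absorber that bends.

\section{Acknowledgements}

The Appendix borrows several standard tools. Its perturbative starting point is that of \cite{av}. The normalization of $F$ is the $f$-sum rule, and Eq.~\eqref{third} is the third moment sum rule \cite{puff} written for unequal masses. The weight of a single mode is the geometry factor of \cite{nimm,schrinski}. Testing a free boundary problem with plane waves follows Kr\"oger's method for Neumann eigenvalues \cite{kroger}. Counting modes by cutting a body into free pieces is classical \cite{ch}, and the comparison of rigid motions on neighboring cubes is familiar from the theory of thin elastic bodies \cite{fjm}.

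\appendix
\section{Heating of an arbitrary body by non-white collapse noise}

We first derive Eq.~\eqref{general}. We then treat harmonic solids, and finally remove the harmonic approximation from the lower bound.

\subsection{General rate formula}

Let $H=\sum_j\vec p_j^{\,2}/2m_j+U(\{\vec x_j\})$, where $U$ includes a weak holding potential. The initial state is a mixture of eigenstates $|i\rangle$ whose probabilities $P_i$ obey $(P_i-P_f)(E_f-E_i)\geq0$, as they do at any temperature. To first order in $\lambda$, the averaged CSL evolution is that produced by the random potential $-(\hbar/m_N)\sum_jm_j\phi(\vec x_j,t)$ \cite{ab,av}, where $\phi$ has zero mean and
\begin{equation}
{\cal E}[\phi(\vec x,t)\phi(\vec y,s)]=\frac{r_C^3}{\pi^{3/2}}\int d^3q\,e^{-r_C^2q^2+i\vec q\cdot(\vec x-\vec y)}\int\frac{d\omega}{2\pi}\,\lambda(\omega)e^{-i\omega(t-s)}~.
\end{equation}
The spectrum is even, nonnegative and bounded. Put $\rho_{\vec q}=\sum_jm_je^{i\vec q\cdot\vec x_j}$ and $\hbar\omega_{fi}=E_f-E_i$. Summing the energy transfer over first order transition probabilities gives the mean energy gain
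\begin{equation}\label{golden}
\frac{\Delta E(t)}{t}=\frac{r_C^3}{\pi^{3/2}m_N^2}\int d^3q\,e^{-r_C^2q^2}\sum_{i,f}P_i\,\hbar\omega_{fi}\,\lambda_t(\omega_{fi})\,|\langle f|\rho_{\vec q}|i\rangle|^2~.
\end{equation}
Here $\lambda_t$ is the convolution of $\lambda$ with the normalized kernel $2\sin^2(\omega t/2)/(\pi t\omega^2)$. The substitution $i\leftrightarrow f$, $\vec q\to-\vec q$ lets us replace $P_i$ by $(P_i-P_f)/2$. We are thus led to the nonnegative measure
\begin{equation}\label{mu}
d\mu_{\vec q}(\omega)=\frac{1}{\hbar Mq^2}\sum_{i,f}(P_i-P_f)\,\omega_{fi}\,|\langle f|\rho_{\vec q}|i\rangle|^2\,\delta(\omega-|\omega_{fi}|)\,d\omega~.
\end{equation}
For any operator $B$,
\begin{equation}\label{double}
\sum_{i,f}(P_i-P_f)\,\hbar\omega_{fi}\,|\langle f|B|i\rangle|^2=\big\langle[B^\dagger,[H,B]]\big\rangle~.
\end{equation}
Since $U$ commutes with $\rho_{\vec q}$, we have
\begin{equation}\label{current}
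[H,\rho_{\vec q}]=\hbar J_{\vec q}~,\qquad J_{\vec q}=\sum_je^{i\vec q\cdot\vec x_j}\Big(\vec q\cdot\vec p_j+\frac{\hbar q^2}{2}\Big)~,\qquad[\rho_{\vec q}^\dagger,J_{\vec q}]=\hbar Mq^2~,
\end{equation}
so $\mu_{\vec q}$ has total weight one. Equation \eqref{golden} then takes the form of Eq.~\eqref{rate}, with $\av{\int\lambda_t\,d\mu_{\vec q}}$ in place of $\leff$. As $t\to\infty$, $\lambda_t$ converges boundedly to $\lambda$ at points of continuity. Provided no jump of $\lambda$ falls exactly on a transition frequency, we obtain
\begin{equation}\label{leff}
\leff=\av{\textstyle\int\lambda\,d\mu_{\vec q}}~,\qquad F(\Omega)=\av{\mu_{\vec q}([0,\Omega])}~,
\end{equation}
which is Eq.~\eqref{general}.

A nonincreasing spectrum is a positive superposition of sharp cutoffs. Any bound on $F$ that holds at all frequencies can therefore be integrated to give the corresponding bound on $\leff$.

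\subsection{Lower bound for a harmonic solid of any shape}

For displacement fields on a body of density $\rho(\vec x)$ and elastic tensor $C_{abcd}(\vec x)$, define
\begin{equation}
(\vec u,\vec v)=\frac1M\int d^3x\,\rho\,\vec u^{\,*}\cdot\vec v~,\qquad
(\vec u,D\vec u)=\frac1M\int d^3x\,C_{abcd}\,\epsilon_{ab}^*\epsilon_{cd}~,
\end{equation}
with $\epsilon_{ab}=(\partial_au_b+\partial_bu_a)/2$ and $\|\vec u\|^2=(\vec u,\vec u)$. Let $\vec e_n$ be real orthonormal normal modes with frequencies $\omega_n$. For free surfaces, $(\vec u,D\vec u)=\sum_n\omega_n^2|(\vec e_n,\vec u)|^2$ for every $\vec u$ with square integrable first derivatives, with no boundary condition imposed on $\vec u$.

Introduce the unit vector $\vec f_{\vec q}=\hat q\,e^{i\vec q\cdot\vec x}$, restricted to the body. Expanding to first order in the displacement, as in \cite{av}, gives
\begin{equation}
\rho_{\vec q}={\rm const}+iM|\vec q|\sum_n(\vec e_n,\vec f_{\vec q})\Big(\frac{\hbar}{2M\omega_n}\Big)^{1/2}(a_n+a_n^\dagger)~.
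\end{equation}
For $B=a_n+a_n^\dagger$, Eq.~\eqref{double} equals $2\hbar\omega_n$ in every state. Hence
\begin{equation}\label{modes}
d\mu_{\vec q}=\sum_n|(\vec e_n,\vec f_{\vec q})|^2\,\delta(\omega-\omega_n)\,d\omega~,\qquad F(\Omega)=\av{\|\Pi\vec f_{\vec q}\|^2}~,
\end{equation}
where $\Pi$ projects on the modes with $\omega_n\leq\Omega$. The weights contain no factor of $\omega_n$, so the holding potential can now be removed, and the rigid motions enter at zero frequency. In an unbounded isotropic medium $\vec f_{\vec q}$ is itself a normal mode, and Eq.~\eqref{crystal} results.

In a general body $\vec f_{\vec q}$ is spread over many modes, but its mean square frequency is still simple. Its strain is $i|\vec q|\hat q_a\hat q_be^{i\vec q\cdot\vec x}$, so
\begin{equation}\label{voigt}
\omega_\infty^2(\vec q)\equiv\int\omega^2d\mu_{\vec q}=(\vec f_{\vec q},D\vec f_{\vec q})=\frac{q^2}{M}\int d^3x\,C_{abcd}\,\hat q_a\hat q_b\hat q_c\hat q_d~.
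\end{equation}
For a homogeneous isotropic material this equals $v_L^2q^2$, independently of shape. Jensen's inequality in the variable $\omega^2$ gives $\int\lambda\,d\mu_{\vec q}\geq\lambda(\omega_\infty)$, which proves Eq.~\eqref{floor1}.

For the sharp cutoff we use $\theta(\Omega-\omega)\geq1-\omega^2/\Omega^2$ when $|\vec q|\leq\Omega/c$, and discard larger $|\vec q|$. With $w_0=\Omega r_C/c$ this gives
\begin{equation}\label{cheb}
F(\Omega)\geq\frac{8}{3\sqrt\pi}\int_0^{w_0}dw\,w^4e^{-w^2}\Big(1-\frac{w^2}{w_0^2}\Big)~.
\end{equation}
The last two factors both decrease with $w$. By Chebyshev's integral inequality, the mean of their product in the weight $5w^4dw/w_0^5$ is at least the product of their means. The mean of $1-w^2/w_0^2$ is $2/7$, and Eq.~\eqref{floor2} follows.

In the next three subsections the material is homogeneous and isotropic. We shall use the inequality
\begin{equation}\label{markov}
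\|(1-\Pi)\vec u\|^2\leq(\vec u,D\vec u)/\Omega^2~,
\end{equation}
which follows at once from the mode expansion.

\subsection{Fibers and foils}

Take a round or square fiber centered on the $z$ axis. Averages over its cross section satisfy $\overline{x^2}=\kappa^2$, $\overline{x^4}=\overline{y^4}\leq2\kappa^4$ and $\overline{x^2y^2}\leq\kappa^4$. Write $\vec q=(q_x,q_y,k)$, and define
\begin{equation}
\eta=\kappa/r_C~,\qquad w=kr_C~,\qquad Y=(\Omega/\omega_b)^{1/2}~.
\end{equation}

The reflections $x\to-x$ and $y\to-y$ commute with $\Pi$. The four parity components of $\vec\nabla e^{i\vec q\cdot\vec x}=i|\vec q|\vec f_{\vec q}$ therefore contribute additively to $q^2\|\Pi\vec f_{\vec q}\|^2$. We keep the component generated by $\sin q_xx\,\cos q_yy$, and its partner with $x\leftrightarrow y$, which contributes equally after integration over $\vec q$. Setting $\vec g=q_x^{-1}\vec\nabla(\sin q_xx\,\cos q_yy\,e^{ikz})$, we find from Eq.~\eqref{modes}
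\begin{equation}\label{fib1}
F(\Omega)\geq\frac{2}{3\sqrt\pi}\int dw\,e^{-w^2}\big\langle\|\Pi\vec g\|^2\big\rangle_\perp~.
\end{equation}
Here $\langle\cdot\rangle_\perp$ is the normalized average over $q_x,q_y$ with weight $q_x^2e^{-r_C^2(q_x^2+q_y^2)}$. In this average $q_x^4$, $q_x^2q_y^2$ and $q_y^4$ have means $15/4$, $3/4$ and $3/4$ in units of $r_C^{-4}$.

We compare $\vec g$ with the bending displacement $\vec u=(1,0,-ikx)e^{ikz}$. Its only nonzero strain is $\epsilon_{zz}=k^2xe^{ikz}$, so $(\vec u,D\vec u)=v_L^2\kappa^2k^4$. Since $\|\vec u\|\geq1$, Eq.~\eqref{markov} gives, for $|w|\leq Y$,
\begin{equation}
\|\Pi\vec u\|\geq A\equiv(1-w^4/Y^4)^{1/2}~.
\end{equation}
The three components of $\vec g-\vec u$ are bounded in modulus by $(q_x^2x^2+q_y^2y^2)/2$, $q_y^2|xy|$ and $2|kx|$. Therefore
\begin{align}
\|\vec g-\vec u\|^2&\leq\tfrac12\kappa^4(q_x^4+q_x^2q_y^2+3q_y^4)+4\kappa^2k^2~,\nonumber\\
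\big\langle\|\vec g-\vec u\|^2\big\rangle_\perp&\leq\tfrac{27}{8}\eta^4+4\eta^2w^2\leq\delta^2~,\qquad\delta\equiv2\eta^2+2\eta|w|~.
\end{align}
By the triangle inequality, $\langle\|\Pi\vec g\|^2\rangle_\perp^{1/2}\geq A-\delta$. Since $0\leq A\leq1$, it follows that $\langle\|\Pi\vec g\|^2\rangle_\perp\geq A^2-2\delta$. We insert this in Eq.~\eqref{fib1} for $|w|\leq Y$, using $e^{-w^2}\geq1-w^2$ in the positive term and $e^{-w^2}\leq1$ in the negative one. The result is
\begin{equation}\label{fib2}
F^{\rm fiber}(\Omega)\geq\frac{4Y}{3\sqrt\pi}\Big[\frac45-\frac{4Y^2}{21}-2\eta Y-4\eta^2\Big]~.
\end{equation}
For a row of cubes of side $a\leq r_C$ we have $\eta^2\leq1/12$, so the bracket tends to at least $7/15$ as $\Omega\to0$. This one shape thus attains the exponent $1/2$ at all small $\Omega$, uniformly in its length.

For a foil normal to the $x$ axis, with in-plane wave vector $\vec k$, take $\vec g=q_x^{-1}\vec\nabla(\sin q_xx\,e^{i\vec k\cdot\vec x})$ and $\vec u=(\hat x-ix\vec k)e^{i\vec k\cdot\vec x}$. The preceding estimates hold with the $q_y$ terms absent and $w=|\vec k|r_C$. The measure in Eq.~\eqref{fib1} becomes $\frac23\int_0^\infty dw\,we^{-w^2}$, and we get
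\begin{equation}\label{foil2}
F^{\rm foil}(\Omega)\geq\frac{Y^2}{3}\Big[\frac23-\frac{Y^2}{4}-\frac{8\eta Y}{3}-4\eta^2\Big]~.
\end{equation}
For $\eta\leq1/20$, Eqs.~\eqref{fib2} and \eqref{foil2} and the monotonicity of $F$ give $F^{\rm fiber}\geq0.37\min\{1,Y\}$ and $F^{\rm foil}\geq0.09\min\{1,Y^2\}$. Integration against a nonincreasing spectrum proves Eq.~\eqref{thin}.

If a fiber of length $L$ is clamped at its ends, we use $\vec u=(h,0,-xh')$ with $h=\chi(z)e^{ikz}$. The smooth function $\chi$ vanishes near the ends and equals one beyond a fixed distance from them. The volume averages above then change by $O(1/L)$, so Eq.~\eqref{fib2} is recovered as $L\to\infty$.

\subsection{Upper bound for connected solids}

We bound first the weight of one mode, and then the number of modes below $\Omega$. Define the seminorm $S(\vec u)=\av{|(\vec u,\vec f_{\vec q})|^2}^{1/2}$, so that $F(\Omega)=\sum_{\omega_n\leq\Omega}S(\vec e_n)^2$. From $q^2e^{-r_C^2q^2}\leq1/(e\,r_C^2)$ and Parseval's theorem,
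\begin{equation}\label{weight}
S(\vec u)^2\leq\frac{16\pi^{3/2}}{3e}\,\frac{r_C^3}{V}\,\|\vec u\|^2\leq11\,\frac{r_C^3}{V}\,\|\vec u\|^2~.
\end{equation}

Next consider a connected cluster $K$ of $n\geq2$ cubes. Subscripts on norms will indicate the region of integration. We claim that if $\vec u$ is orthogonal on $K$ to the six infinitesimal rigid motions, then
\begin{equation}\label{gap}
\|\vec u\|_K^2\leq96\,n^4\,\omega_a^{-2}\,(\vec u,D\vec u)_K~.
\end{equation}
To prove this, choose a spanning tree of $K$ whose edges $\alpha$ join cubes $Q,Q'$ sharing a face. Let $\vec R_Q$ and $\vec R_\alpha$ be the rigid motions closest to $\vec u$ on $Q$ and on $Q\cup Q'$, extended to all space. Put $s_\alpha=\|\vec u-\vec R_\alpha\|_{Q\cup Q'}$. The frequency $\omega_a$ is positive by Korn's inequality \cite{korn}, and by its definition $s_\alpha^2\leq\omega_a^{-2}(\vec u,D\vec u)_{Q\cup Q'}$. Each cube meets at most six edges, so
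\begin{equation}\label{sums}
\Big(\sum_\alpha s_\alpha\Big)^2\leq n\sum_\alpha s_\alpha^2\leq6n\,\omega_a^{-2}(\vec u,D\vec u)_K~.
\end{equation}
Since $\vec R_Q$ is an orthogonal projection of $\vec u$, both $\|\vec u-\vec R_Q\|_Q$ and $\|\vec R_Q-\vec R_\alpha\|_Q$ are at most $\|\vec u-\vec R_\alpha\|_Q$.

A rigid motion $\vec R=\vec t+\vec\theta\times(\vec x-\vec x_Q)$ has mean square $|\vec t\,|^2+a^2|\vec\theta|^2/6$ on the cube centered at $\vec x_Q$. Any other cube $Q''$ of $K$ is displaced from it by at most $(n-1)a$. Hence
\begin{equation}
\|\vec R\|_{Q''}\leq[1+\sqrt6(n-1)]\,\|\vec R\|_Q\leq\sqrt6\,n\,\|\vec R\|_Q~.
\end{equation}
Applying this to $\vec R_Q-\vec R_\alpha$ and $\vec R_{Q'}-\vec R_\alpha$ gives $\|\vec R_Q-\vec R_{Q'}\|_{Q''}\leq\sqrt{12}\,n\,s_\alpha$. Now fix a cube $Q_0$ and sum along the path in the tree from $Q_0$ to any $Q$:
\begin{equation}
\|\vec u-\vec R_{Q_0}\|_Q\leq(1+\sqrt{12}\,n)\sum_\alpha s_\alpha\leq4n\sum_\alpha s_\alpha~.
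\end{equation}
We square, sum over the $n$ cubes, and use Eq.~\eqref{sums}. Orthogonality gives $\|\vec u\|_K\leq\|\vec u-\vec R_{Q_0}\|_K$, so Eq.~\eqref{gap} follows.

It remains to divide the whole body, with ${\cal N}=V/a^3$ cubes, into suitable clusters. Put $n_*=(\omega_a/10\Omega)^{1/2}$. If $n_*<12$ or ${\cal N}=1$, the right-hand side of Eq.~\eqref{ceiling} exceeds one and there is nothing to prove. Otherwise let $m=\lfloor n_*/6\rfloor$, so that $m\geq2$ and $m\geq n_*/9$. If ${\cal N}<m$, we take the body as a single cluster.

If ${\cal N}\geq m$, root a spanning tree at a leaf, so that each vertex has at most five children. Cut off a minimal subtree (a vertex with all its descendants) having at least $m$ vertices. It has at most $5(m-1)+1$ vertices. Repeat until fewer than $m$ vertices remain, and attach these to the last piece removed, which is adjacent to them. Every piece is then connected and has between $m$ and $6m\leq n_*$ cubes.

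In either case there are at most $1+9{\cal N}/n_*$ clusters. By Eq.~\eqref{gap}, a nonzero field orthogonal to the rigid motions of every cluster has $(\vec u,D\vec u)>\Omega^2\|\vec u\|^2$. The minimax principle then limits the number of modes with $\omega_n\leq\Omega$ to $6(1+9{\cal N}/n_*)$. Multiplying by the weight in Eq.~\eqref{weight}, and using $594\sqrt{10}<1900$, proves Eq.~\eqref{ceiling}.

Together with $F\leq1$, this gives the upper bound in Eq.~\eqref{sharp}. It carries over to Gaussian and Lorentzian noise, because for both spectra $\int_0^\infty\lambda(\omega)\,\omega^{-1/2}d\omega$ is a finite multiple of $\lambda\Omega^{1/2}$.

\subsection{A body that attains the upper bound}

Let $b$ be the largest odd multiple of $a$ not exceeding $r_C$, so that $r_C/3<b\leq r_C$. Along the $z$ axis, alternate cubic beads of side $b$ with coaxial square threads of side $a$ and length $b^3/a^2$. The period is $d=b+b^3/a^2\geq2b$, and we measure periods between thread midpoints. Divide the necklace into blocks of $4\nu$ periods, where $\nu$ is the least integer for which $\ell=\nu d$ satisfies
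\begin{equation}\label{choice}
\ell\geq240\,b~,\qquad\ell^2\geq320\,v_La/\Omega~.
\end{equation}
Since $d\geq2b$ and $d\geq r_C^3/(27a^2)$, we have $\nu\leq484\max\{1,1/X\}$. A block has volume $8\nu b^3$, so a long necklace contains at least $V/(9\nu b^3)$ complete blocks.

On one block, $0\leq z\leq4\ell$, take $\vec u=(h(z),0,-xh'(z))$ with $h(0)=h'(0)=0$. Set $h''=0$ on the beads. On the threads set $h''=\pm1/(\tau\ell^2)$, where $\tau=1-b/d\geq1/2$, with signs $+,-,-,+$ on the four quarters of the block. Each quarter is symmetric about its midpoint, so $h$ takes the values $0,\frac12,1,\frac12,0$ at $z=0,\ell,\dots,4\ell$ and is monotonic between them. Also $|h'|\leq1/\ell$ and $h'(4\ell)=0$, so $\vec u$ can be continued by zero outside the block. The beads move rigidly, and the only strain is $\epsilon_{zz}=-xh''$ in the threads. Thus
\begin{equation}\label{neck1}
\|\vec u\|^2\leq\frac{9\nu b^3}{V}~,\qquad
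\|xh'\hat z\|^2\leq\frac{2\nu b^3}{3V}\,\frac{b^2}{\ell^2}~,\qquad
(\vec u,D\vec u)\leq\frac{4\nu b^3}{3V}\,\frac{v_L^2a^2}{\ell^4}~.
\end{equation}

Carrying out the $\vec q$ integral in $S$ gives
\begin{equation}
S(h\hat x)^2=\frac{2r_C^2}{3V^2}\int d^3x_1\,d^3x_2\,h(z_1)h(z_2)\,\frac{\partial^2}{\partial x_1\partial x_2}\,e^{-|\vec x_1-\vec x_2|^2/4r_C^2}~.
\end{equation}
For two cross sections of widths $b_1$ and $b_2$, the integrals over the components $x_1$ and $x_2$ produce the factor
\begin{equation}
2\big[e^{-(b_1-b_2)^2/16r_C^2}-e^{-(b_1+b_2)^2/16r_C^2}\big]\geq0~.
\end{equation}
As $h\geq0$, we may keep only the terms in which both points lie in the same one of the $2\nu$ central beads, where $h\geq1/2$. For these the factor above is at least $e^{-1/4}b^2/(2r_C^2)$, and the remaining four integrals give at least $e^{-1/2}b^4/4$. Hence
\begin{equation}\label{neck2}
S(h\hat x)^2\geq\frac{e^{-3/4}}{6}\,\frac{\nu b^6}{V^2}\geq\frac{\nu b^6}{16V^2}~.
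\end{equation}

Now write $\Pi\vec u=h\hat x-xh'\hat z-(1-\Pi)\vec u$. We bound the last two terms using Eqs.~\eqref{markov}, \eqref{weight} and \eqref{neck1}, with $11r_C^3\leq297b^3$. Together with Eqs.~\eqref{neck2} and \eqref{choice}, this gives
\begin{equation}
S(\Pi\vec u)\geq\frac{\sqrt\nu\,b^3}{V}\Big[\frac14-\frac{15b}{\ell}-\frac{20v_La}{\Omega\ell^2}\Big]\geq\frac{\sqrt\nu\,b^3}{8V}~.
\end{equation}
The fields $\vec u$ belonging to different blocks are orthogonal. Bessel's inequality, applied to $\Pi\vec f_{\vec q}$ in Eq.~\eqref{modes}, therefore yields
\begin{equation}
F(\Omega)\geq\sum_{\rm blocks}\frac{S(\Pi\vec u)^2}{\|\vec u\|^2}\geq\frac{V}{9\nu b^3}\,\frac{b^3}{576V}=\frac{1}{5184\,\nu}~.
\end{equation}
With the bound on $\nu$, this proves the lower bound in Eq.~\eqref{sharp}. It extends to Gaussian and Lorentzian noise through $\leff\geq\lambda(\Omega)F(\Omega)$. The trial fields vanish at the ends of each block, so the bound also holds if the necklace is clamped there.

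\subsection{Extension of the lower bound to anharmonic solids and fluids}

The proofs of Eqs.~\eqref{floor1} and \eqref{floor2} used only that $\mu_{\vec q}$ is a probability measure with second moment $\omega_\infty^2$. They therefore apply to the general Hamiltonian, with no expansion in displacements, once this moment is known. We assume that $U$ is twice differentiable and that the averages below are finite. By Eqs.~\eqref{mu}--\eqref{current},
\begin{equation}
\omega_\infty^2(\vec q)=\frac{\big\langle[J_{\vec q}^\dagger,[H,J_{\vec q}]]\big\rangle}{\hbar^2Mq^2}~.
\end{equation}
With $A_\pm=\vec q\cdot\vec p_j\pm\hbar q^2/2$, the kinetic energy of particle $j$ contributes to the double commutator
\begin{equation}
\frac{\hbar}{m_j}\big(A_+^3-A_-^3\big)=\frac{\hbar^2q^2}{m_j}\Big[3(\vec q\cdot\vec p_j)^2+\frac{\hbar^2q^4}{4}\Big]~.
\end{equation}
Writing $\vec x_{jl}=\vec x_j-\vec x_l$, the potential contributes
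\begin{equation}
\hbar^2\sum_{j,l}e^{i\vec q\cdot\vec x_{jl}}(\vec q\cdot\vec\nabla_j)(\vec q\cdot\vec\nabla_l)U+i\hbar^2q^2\sum_j\vec q\cdot\vec\nabla_jU~.
\end{equation}
The last term is proportional to the total force, whose mean vanishes in a stationary state. Symmetrizing the first term in $j$ and $l$, we obtain
\begin{equation}\label{third}
\omega_\infty^2(\vec q)=\frac1M\Big\langle\sum_j\frac{3(\vec q\cdot\vec p_j)^2+\hbar^2q^4/4}{m_j}+\sum_{j,l}\cos(\vec q\cdot\vec x_{jl})\,(\hat q\cdot\vec\nabla_j)(\hat q\cdot\vec\nabla_l)U\Big\rangle~.
\end{equation}

To exhibit a speed $c$ for use in Eq.~\eqref{floor2}, take $U=\sum_{j<l}U_{jl}(\vec x_{jl})+\frac12\omega_0^2\sum_jm_j\vec x_j^{\,2}$. The second sum in Eq.~\eqref{third} becomes $M\omega_0^2+\sum_{j<l}2[1-\cos(\vec q\cdot\vec x_{jl})](\hat q\cdot\vec\nabla)^2U_{jl}$. Since $2(1-\cos s)\leq s^2$, we have $\omega_\infty^2\leq\omega_0^2+c^2q^2$ for $|\vec q|\leq1/r_C$, where
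\begin{equation}\label{speed}
c^2=\max_{\hat q}\frac1M\Big\langle\sum_j\frac{3(\hat q\cdot\vec p_j)^2+\hbar^2/4r_C^2}{m_j}+\sum_{j<l}(\hat q\cdot\vec x_{jl})^2\big|(\hat q\cdot\vec\nabla)^2U_{jl}\big|\Big\rangle~.
\end{equation}
For short range forces this is an intensive property of the material. Without the absolute value and the small $\hbar^2$ term, it is the square of the infinite frequency sound speed \cite{zm}. The holding frequency $\omega_0$ changes Eq.~\eqref{cheb} only by a relative amount of order $\omega_0^2/\Omega^2$. Up to this correction, Eq.~\eqref{floor2} holds for all $\Omega\leq c/r_C$, at any temperature and whether the body is a crystal, a glass or a fluid.

\begin{thebibliography}{99}
\bibitem{review} M. Carlesso, S. Donadi, L. Ferialdi, M. Paternostro, H. Ulbricht, and A. Bassi, Nat. Phys. {\bf 18}, 243 (2022).
\bibitem{xenon} E. Aprile et al. (XENON Collaboration), Phys. Rev. Lett. {\bf 136}, 120201 (2026).
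\bibitem{layered} A. Vinante et al., Phys. Rev. Lett. {\bf 125}, 100404 (2020).
\bibitem{pendula} For recent low frequency results, see U. Mishra et al., arXiv:2611.03159, and N. Matsumoto, arXiv:2611.37853.
\bibitem{mishra} R. Mishra, A. Vinante, and T. P. Singh, Phys. Rev. A {\bf 98}, 052121 (2018).
\bibitem{av} S. L. Adler and A. Vinante, Phys. Rev. A {\bf 97}, 052119 (2018), arXiv:1801.06857.
\bibitem{bahrami} M. Bahrami, Phys. Rev. A {\bf 97}, 052118 (2018), arXiv:1801.03636.
\bibitem{colored} M. Carlesso, L. Ferialdi, and A. Bassi, Eur. Phys. J. D {\bf 72}, 159 (2018).
\bibitem{fermi} S. L. Adler, A. Bassi, M. Carlesso, and A. Vinante, Phys. Rev. D {\bf 99}, 103001 (2019).
\bibitem{ab} S. L. Adler and A. Bassi, J. Phys. A {\bf 40}, 15083 (2007); {\bf 41}, 395308 (2008).
\bibitem{nimm} S. Nimmrichter, K. Hornberger, and K. Hammerer, Phys. Rev. Lett. {\bf 113}, 020405 (2014).
\bibitem{schrinski} B. Schrinski et al., Phys. Rev. Lett. {\bf 130}, 133604 (2023), and references therein.
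\bibitem{abc} S. L. Adler, A. Bassi, and M. Carlesso, J. Phys. A {\bf 54}, 085303 (2021), arXiv:1907.11598.
\bibitem{vu} A. Vinante and H. Ulbricht, AVS Quantum Sci. {\bf 3}, 045602 (2021).
\bibitem{copper} W. C. Overton and J. Gaffney, Phys. Rev. {\bf 98}, 969 (1955).
\bibitem{puff} R. D. Puff, Phys. Rev. {\bf 137}, A406 (1965).
\bibitem{kroger} P. Kr\"oger, J. Funct. Anal. {\bf 106}, 353 (1992).
\bibitem{ch} R. Courant and D. Hilbert, {\it Methods of Mathematical Physics}, Vol. I (Interscience, New York, 1953), Chap. VI.
\bibitem{fjm} G. Friesecke, R. D. James, and S. M\"uller, Commun. Pure Appl. Math. {\bf 55}, 1461 (2002).
\bibitem{korn} C. O. Horgan, SIAM Rev. {\bf 37}, 491 (1995). We use only the consequence that a free elastic block has a discrete spectrum whose zero modes are the six rigid motions.
\bibitem{zm} R. Zwanzig and R. D. Mountain, J. Chem. Phys. {\bf 43}, 4464 (1965).
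\end{thebibliography}

\end{document}
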